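# The sublattice walks method in the theory of Frenkel exciton. The number of sites covered by all states of the non-diagonally disordered 1D chain and its exact calculation at the band centre

Claude

*Autonomous unpublished manuscript*

**Abstract.** A method is developed for passing from the zero-state of a 1D chain with non-diagonal disorder to the states of non-zero energy. It is applied to Kozlov's criterion of localization, the number $N^*$ of sites covered by a wave function. The hoppings may have any non-degenerate law with some finite positive and negative moment. We show that an exponential moment of $N^*$, averaged over the whole spectrum, is bounded uniformly in the chain length $n$, and that the largest $N^*$ among all states is of exact order $\ln n$. For the states with $0<|E|\le\varepsilon$ of an arbitrarily long chain we find the law of $N^*$ as $\varepsilon\to0$. It is that of $2\min(N_0,N_0')$, where $N_0$ and $N_0'$ belong to two independent zero-states. Hence the criterion jumps at the band centre, and the inverse participation ratio is exactly halved. For binary disorder the law of $N_0$ and the limiting mean are calculated exactly.

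## 1. Introduction

Take a chain of $n$ sites and the matrix $H$ acting as

$$(H\psi)_i=t_{i-1}\psi_{i-1}+t_i\psi_{i+1},\qquad \psi_0=\psi_{n+1}=0. \tag{1}$$

It describes a Frenkel exciton with non-diagonal disorder. The hoppings $t_i>0$ are independent, identically distributed and not constant. We assume only that $\langle t^{\delta}+t^{-\delta}\rangle<\infty$ for some $\delta>0$. Binary, uniform and (after gauging away the signs) Gaussian hoppings are all included. The spectrum is simple, the levels $\pm E$ have the same $|\psi_i|$, and for odd $n$ there is a zero-state.

Kozlov [1] measured localization by the number of covered sites

$$N^*(\psi)=\frac{\sum_i\psi_i^2}{\max_i\psi_i^2}. \tag{2}$$

He treated the binary chain, where $t^2$ takes two values of ratio $\xi>1$ with probabilities $\theta$ and $1-\theta$. For the zero-state of a long chain he obtained

$$\langle N^*\rangle=\frac{\xi(\xi+1)}{(\xi-1)^2\,\theta(1-\theta)}. \tag{3}$$

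This state is therefore localized, although its inverse localization length vanishes [2].

Formula (3) concerns one state out of $n$. Around it lie about $n/\ln^2\varepsilon$ states with $|E|\le\varepsilon$, which form the Dyson peak [3,4] and whose localization length diverges as $\varepsilon\to0$. Renormalization group arguments predict that each has two narrow peaks [5,6] (see also [7]), and numerical participation ratios are small [8].

The closest rigorous results concern the few lowest states. Bovier and Faggionato [9] described a bounded number of low eigenvectors of Sinai's walk on an interval. Marković and Schulz-Baldes [10] established two localization centres for the smallest positive level of (1), with hoppings in a compact interval. In both cases the length is of order $\ln^2E$. In a longer chain one must also exclude resonances with distant sites. The known localization arguments [11,12] and bounds on the extent of eigenfunctions [13] rest on a localization length that stays bounded.

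Here we treat all the states. Call the sequence $\psi_i^2/\|\psi\|^2$, arranged in decreasing order and padded with zeros, the *profile* $\mathbf p=(p_1,p_2,\dots)$ of $\psi$. Thus $N^*=1/p_1$. Let $\nu(\varepsilon)$ be the number of levels in $(0,\varepsilon]$, and put

$$\langle F\rangle_\varepsilon=\frac{1}{\langle\nu(\varepsilon)\rangle}\Big\langle\sum_{\psi:\;0<E\le\varepsilon}F(\mathbf p(\psi))\Big\rangle . \tag{4}$$

In section 2 we attach a random walk to each sublattice and derive estimates that remain uniform as $E\to0$. In section 3 we use them to prove the following.

- The spectral average of $e^{\kappa N^*}$ is bounded for some $\kappa>0$ (Theorem 1).
- Under (4) the profile converges to that of two independent zero-states of weight $1/2$ each, and all moments of $N^*$ converge (Theorem 2).
- The largest $N^*$ in the spectrum is of order $\ln n$ (Theorem 3).
- For the binary chain, (3) extends to the full law of the zero-state and to an exact formula for the Dyson peak (Theorem 4).

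## 2. Sublattice walks

### 2.1. The walks

Choose the unit of energy so that $\langle\ln t\rangle=0$. The positive constants $c,C$ depend only on the law of $t$ and may change from line to line. We write $\varepsilon=e^{-\Gamma}$, where $\Gamma$ exceeds a large constant $\Gamma_0$. An event is *negligible* if its probability decreases faster than any power of $\Gamma$. The average of $Z$ times the indicator of $A$ is written $\langle Z;A\rangle$.

Define

$$w_1=1,\qquad w_iw_{i+1}=t_i^{-2},\qquad h_i=(-1)^{i+1}\ln w_i . \tag{5}$$

The increments $h_{i+1}-h_i=(-1)^{i+1}\ln t_i^2$ are independent and centred. On either sublattice $\ln w_i$ is a symmetric random walk with steps $\ln(t_i^2/t_{i+1}^2)$. We regard each step as carrying its two hoppings with it. The substitution $\psi_i=\sqrt{w_i}f_i$ gives

$$(H\psi)_i=(f_{i-1}+f_{i+1})/\sqrt{w_i}. \tag{6}$$

So for odd $n$ the zero-state has $\psi_i^2=w_i$ on odd sites and vanishes on even ones. For even $n$, solving (6) shows that, after a change of signs of the basis vectors,

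$$H^{-1}=\begin{pmatrix}0&K\\K^T&0\end{pmatrix},\qquad K_{ij}=\sqrt{w_iw_j}\;\mathbf 1_{i<j}\quad(i\text{ odd},\ j\text{ even}). \tag{7}$$

We use three standard facts about these walks.

**(a)** Bernstein's maximal inequality:

$$\mathsf P\Big(\max_{i\le j\le i+r}|h_j-h_i|>u\Big)\le2e^{-c\min(u^2/r,\,u)}. \tag{8}$$

**(b)** The first strict or weak ascending ladder time exceeds $x$ with probability at most $Cx^{-1/2}$ [14, Ch. XII].

**(c)** The distribution function of the maximum over $l$ steps differs from its Brownian approximation by at most $C/\sqrt l$ [15]. Hence the maximum falls in a given interval of length $g\ge1$ with probability at most $Cg/\sqrt l$.

We also need a summation rule. Let $Z_k$ be a sum of $k$ independent non-negative variables, each with $\langle e^{cZ}\rangle\le C$. Let $Q$ be a random positive integer, not necessarily independent of them, with $\mathsf P(Q\ge k)\le Ae^{-ck}$. For small $c'$, the Cauchy–Schwarz and Jensen inequalities give

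$$\langle e^{c'Z_Q}\rangle\le\sum_k\sqrt A\,e^{-ck/2}C^{kc'/c}\le C'\sqrt A. \tag{9}$$

### 2.2. The top of a walk

Let $S_0,\dots,S_l$ be a sublattice walk. Write $\mathbf p(S)$ and $N^*(S)$ for the profile and the number (2) of the vector $e^{S_k/2}$. The shape of a walk near its extremum is classical [16–18]. We need it in a quantitative form.

A *left piece* is a walk from 0 stopped when it first becomes positive. A *right piece*, read from right to left, is a walk from 0 stopped at the first positive time at which it is non-negative. Every finite walk is uniquely a string of left pieces followed by a string of right pieces. The two strings meet at the first maximum of the walk.

Glue two independent infinite sequences of independent pieces outwards from a junction at height 0. This gives a two-sided path $\hat S\le0$. Put

$$N_0=\sum_{k\in\mathbb Z}e^{\hat S_k},\qquad \boldsymbol\pi=\mathbf p(\hat S). \tag{10}$$

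Fix $u,u'\ge0$. The $u$ left pieces and $u'$ right pieces nearest to the junction form a *cap*. Removing it maps the $l$-step walks that have enough pieces bijectively onto the pairs

$$(\text{cap of length }\tau\le l,\ \ \text{arbitrary walk of }l-\tau\text{ steps}).$$

The map only rearranges steps, so it preserves probability.

Taking $u'=0$ and all $u$, we see that the left pieces of $S$ are distributed as those of $\hat S$, stopped before their total length exceeds $l$. The same holds on the right. So each side of $N^*(S)$ is stochastically smaller than the corresponding side of $N_0$.

To bound a side of $N_0$, realize its pieces as the successive ladder pieces of one infinite walk $S$ with running maximum $\bar S$. After gluing, the point $k$ has height at most $S_k-2\bar S_k$. The side is thus at most $\sum_{j\ge1}e^{1-j}\mu_j$, where $\mu_j$ counts the times with $2\bar S_k-S_k\le j$.

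At such a time $S_k\ge-j$ and $\bar S_k\le j$. With probability at least $1/4$ the walk exceeds $j$ within the next $Cj^2$ steps, and no such time occurs afterwards. Hence $\langle\mu_j^r\rangle^{1/r}\le Crj^2$ for all $r\ge1$, and each side has an exponential moment.

In the other direction, choose $b>0$ such that a step lies in $[b,2b]$ with positive probability. With probability at least $c^{k+5}$, the first left piece stays in $[-4b,0]$ for $k$ steps and ends in $(0,2b]$. It then contributes at least $ke^{-6b}$ to $N_0$. Altogether, uniformly in $l$,

$$\langle e^{cN^*(S)}\rangle\le C,\qquad\langle e^{cN_0}\rangle\le C,\qquad \mathsf P(N_0\ge B)\ge e^{-CB}\quad(B\ge1). \tag{11}$$

The same bijection gives a coupling. Take the cap of $\hat S$ with $u=u'=\lceil l^{1/8}\rceil$, of length $\tau$, and an independent $l$-step walk $\tilde S$. If $\tau\le l$, delete the last $\tau$ steps of $\tilde S$ and insert the cap at the first maximum of what remains. If $\tau>l$, draw instead a walk conditioned to have too few pieces. The resulting $S$ has exactly the law of an $l$-step walk.

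By (b) and Markov's inequality, applied to the piece lengths truncated at $\sqrt l$, we have $\mathsf P(\tau>\sqrt l)\le Cul^{-1/4}$. Both ends of the cap lie below $-cu$, except with probability $Ce^{-cu}$. When they do, the rest of $S$ weighs at most $le^{-cu}$, and the rest of $\hat S$ has mean weight at most $Ce^{-cu}$. We obtain:

**Coupling.** *The path $\hat S$ is independent of $\tilde S$. With probability at least $1-Cl^{-1/8}$, the walk $S$ arises from $\tilde S$ by deleting one block of at most $\sqrt l$ steps and inserting another of the same length, and*

$$\|\mathbf p(S)-\boldsymbol\pi\|_1\le1/l. \tag{12}$$

In particular $\boldsymbol\pi$ is the limiting profile of the zero-state. By (11), its $N^*$ converges to $N_0$ with all moments.

### 2.3. Calm intervals

Call an interval $\Lambda$ *calm* if $|\Lambda|\le e^{\Gamma/2}$ and $h$ oscillates on it by at most $\Gamma$. Let $W_o,W_e$ be the sums of $w_i$ over its odd and even sites. Since $w_iw_j=e^{h_i-h_j}$ for odd $i$ and even $j$, a calm interval has $\varepsilon^2W_oW_e\le1/4$.

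**Counting levels.** By (7), an isolated calm interval of even length has no level in $[-\varepsilon,\varepsilon]$. By interlacing, one of odd length has only the zero level there. Cutting a bond changes the number of levels in any energy interval by at most 2. So $\nu(\varepsilon)$ is at most twice the number of cuts needed to make all pieces calm.

Cut whenever $h$ has moved by more than $\Gamma/2$ since the previous cut. By orthogonality of martingale increments, the mean number of such cuts is at most $4\langle h_n^2\rangle/\Gamma^2$. Further cuts at the multiples of $\lfloor e^{\Gamma/2}\rfloor$ make all pieces calm.

Conversely, take $f=\pm1$, alternating, on the odd sites between two even sites $i<j$, and $f=0$ elsewhere. By (6), $\|H\psi\|^2=e^{h_i}+e^{h_j}$. If $h$ at some odd site in between exceeds $h_i$ and $h_j$ by $3\Gamma$, then $\|H\psi\|\le\varepsilon\|\psi\|$. Disjoint intervals of length about $\Gamma^2$ each have this property with probability at least $c$. The minimax principle now gives a finite-length form of Dyson's law:

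$$\langle\nu(\varepsilon)\rangle\le Cn/\Gamma^2\ \text{ for all }n,\qquad \langle\nu(\varepsilon)\rangle\ge cn/\Gamma^2\ \text{ for }n\ge C\Gamma^2. \tag{13}$$

**Counting covered sites.** Let $\mathcal N(\Lambda)$ be the supremum of $N^*$ over the non-zero vectors on $\Lambda$ that solve $H\psi=E\psi$ at the inner sites of $\Lambda$ for some $|E|\le\varepsilon$. It depends only on the hoppings inside $\Lambda$, and it is subadditive when $\Lambda$ is split.

Let $\Lambda$ be calm, and let $F_o,F_e$ be the maxima of $|f_i|$ on the two sublattices. By symmetry suppose $W_oF_o^2\ge W_eF_e^2$. The equation $f_{i-1}+f_{i+1}=Ew_if_i$ shows that $|f_i|$ varies over the odd sites by at most

$$\varepsilon W_eF_e\le\varepsilon\sqrt{W_oW_e}\,F_o\le F_o/2 .$$

Thus $\max\psi_i^2\ge\frac14F_o^2\max_{\rm odd}w_i$, while $\sum\psi_i^2\le2W_oF_o^2$. With $S^o,S^e$ the two walks on $\Lambda$,

$$\mathcal N(\Lambda)\le8\,[N^*(S^o)+N^*(S^e)]. \tag{14}$$

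Now take any $\Lambda$ with $|\Lambda|\le3\Gamma^2$ and split it into $k$ nearly equal parts. Let $Q$ be the least $k<\Gamma$ for which all parts are calm, and $Q=\lceil\Gamma\rceil$ if there is none. By (8), $\mathsf P(Q>k)\le Cke^{-ck}$.

For calm parts use (14) and (11). When $k=\lceil\Gamma\rceil$, a part has at most $4\Gamma$ sites and fails to be calm with probability at most $Ce^{-c\Gamma}$. In that case we bound $\mathcal N$ by the number of sites, which keeps an exponential moment bounded. Rule (9) gives

$$\langle e^{c\mathcal N(\Lambda)}\rangle\le C\qquad(|\Lambda|\le3\Gamma^2). \tag{15}$$

### 2.4. Growth of solutions at a fixed energy

The vectors $X_i=(t_i\psi_{i+1},\psi_i)^T$ of a solution obey

$$X_{i+1}=T_iX_i,\qquad T_i=\begin{pmatrix}E&-1\\1&0\end{pmatrix}\begin{pmatrix}1/t_i&0\\0&t_i\end{pmatrix}. \tag{16}$$

Write $X_i=(x_i,y_i)^T$ and $z_i=x_i/y_i$, so that $z_{i+1}=E-t_i^2/z_i$.

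An *inner window* of scale $\Gamma\ge\Gamma_0$ is the interval $[e^{-2\Gamma},e^{-\Gamma}]$. The *outer window* is $[e^{-\Gamma_0},\infty)$, and we assign to it the scale $\Gamma=\Gamma_0$. We show that in every window, for all unit vectors $v$,

$$\big\langle\|T_r\cdots T_1v\|^{-s}\big\rangle\le Ce^{-cr/\Gamma^2}. \tag{17}$$

Here $s=\lambda/\Gamma$ in an inner window and $s=\lambda'/\ln(E+3)$ in the outer one, with small constants $\lambda,\lambda'$. It suffices to bound the left side by a constant less than 1 for one $r$ of order $\Gamma^2$, with shorter products bounded by $C$, and then to iterate.

**Inner windows.** We fix $\lambda\le1$ small and then $\Gamma_0$ large. Put $X_1=v$ and $r_0=\lceil\Gamma^2\rceil$. The weighted arithmetic–geometric mean inequality gives

$$\|X_{i+1}\|\ge(1-E)\,t_i^{\beta}\|X_i\|,\qquad\beta=(y_i^2-x_i^2)/\|X_i\|^2 .$$

The exponent $\beta$ is independent of $t_i$, and $\langle\ln t\rangle=0$. Hence $U_i=\|X_i\|^{-s}e^{-C_0s^2(i-1)}$ is a supermartingale, with $C_0$ independent of $\lambda$. The same is true with $2s$ in place of $s$. So between stopping times not exceeding $2r_0+1$, the ratio of the values of $\|X\|^{-s}$ has conditional second moment at most $e^{C\lambda^2}$.

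*Step 1.* Call $z$ *balanced* if $|\ln|z||\le\sqrt\Gamma$. We claim that some $z_i$ with $i\le r_0$ is balanced with probability at least a constant $c_0>0$.

By the central limit theorem, the following holds with such a probability: $|\ln t_i^2|\le\sqrt\Gamma$ for all $i\le r_0$, and each sublattice has sites $i<j<k\le r_0$ with $w_j\ge e^{3\Gamma}\max(w_i,w_k)$. Suppose that on this event no $z_i$ is balanced. The recursion then makes large and small $|z_i|$ alternate, so $|z_i|<e^{-\sqrt\Gamma}$ on one sublattice. On that sublattice

$$w_{i+2}z_{i+2}=Ew_{i+2}+\frac{w_iz_i}{1-Ez_i/t_i^2}\ \ge\ Ew_{i+2}+w_iz_i .$$

Summing gives $Ew_j\le w_i+w_k\le2e^{-3\Gamma}w_j$. This contradicts $E\ge e^{-2\Gamma}$.

*Step 2.* Start at a stopping time $\sigma$ with $z_\sigma$ balanced. Stop at the time $\sigma'$ when $|\ln|z||\ge\Gamma/2$ or $r_0$ steps have passed. Outside a negligible event all these steps have $|\ln t_i^2|\le\sqrt\Gamma$, and then $|Ez_i/t_i^2|\le e^{-\Gamma/3}$. We have the identities

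$$x_{i+1}y_{i+1}=-x_iy_i\,(1-Ez_i/t_i^2),\qquad z_{i+1}=-(t_i^2/z_i)\,(1-Ez_i/t_i^2).$$

They show that $\ln|x_iy_i|$ and $(-1)^i\ln|z_i|-h_i$ change by $o(1)$ between $\sigma$ and $\sigma'$. Since $\|X\|^2=|xy|(|z|+1/|z|)$,

$$\|X_{\sigma'}\|/\|X_\sigma\|\ge\exp\big(\tfrac12|\ln|z_{\sigma'}||-\sqrt\Gamma\big).$$

After decreasing $c_0$ if necessary, $|h_{\sigma+r_0}-h_\sigma|\ge\Gamma$ with probability at least $c_0$. This forces $|\ln|z_{\sigma'}||\ge\Gamma/2$. The negligible event contributes $o(1)$ by the second moment bound. So the conditional mean of $U_{\sigma'}/U_\sigma$ is at most

$$1-c_0(1-e^{-\lambda/4})+o(1)\le1-c_0\lambda/8 .$$

*Step 3.* Let $\sigma$ be the first balanced time, or $r_0$ if none occurs by then. For small $\lambda$, Step 1 and the Cauchy–Schwarz inequality give

$$b:=\langle U_\sigma;\text{ no balanced time}\rangle\le e^{C\lambda^2}\sqrt{1-c_0}\le1-c_0/4 .$$

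By Step 2, $\langle U_{2r_0+1}\rangle\le(1-c_0\lambda/8)(1-b)+b$. Therefore

$$\langle\|X_{2r_0+1}\|^{-s}\rangle\le e^{C\lambda^2}(1-c_0^2\lambda/32)<1$$

for small $\lambda$, as required.

**The outer window.** Put $Z=\ln\|T_r\cdots T_1v\|/\ln(E+3)$, so that $|Z|\le r+\sum_{i\le r}|\ln t_i|$. If $\langle Z\rangle\ge1$ for all $v$, then $\langle e^{-\lambda'Z}\rangle\le1-\lambda'/2$ for small $\lambda'$. By compactness it is enough to find such an $r$ in a neighbourhood of each $E>0$ and of $E=\infty$.

For finite $E$ we use Furstenberg's theorem [19, Part A, Chs. II, III]. If the group generated by the unimodular matrices $T$ is non-compact and preserves no finite set of directions, then $r^{-1}\langle\ln\|T_r\cdots T_1v\|\rangle$ has a positive limit, uniformly in unit $v$.

Our group contains $\mathrm{diag}(t/t',t'/t)$ with $t\ne t'$. So it is non-compact, and a finite invariant set could contain only the coordinate axes. But $T$ sends the second axis to the first, and the first to the direction $(E,1)$. The theorem therefore applies, and continuity in $E$ gives a neighbourhood.

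For large $E$, the event $|z_{i+1}|<E^{-1/2}$ confines $\ln t_i^2$ to an interval of length $o(1)$ determined by $z_i$. Its conditional probability is bounded away from 1. So the first time at which $|z_i|\ge E^{-1/2}$ has bounded mean.

With probability $1-o(1)$ we have $|\ln t_i^2|\le\frac14\ln E$ for all $i\le r$. Then, after that first time, $|z_i|\ge E/2$ and each step multiplies the norm by at least $E^{1/2}$. No step multiplies it by less than $E^{-2}$. Thus $\langle Z\rangle\ge r/3-C$ for large $E$, and (17) is proved.

Finally, $T_i^{-1}=JT_iJ$, where $J=\begin{pmatrix}-1&E\\0&1\end{pmatrix}$ satisfies $J^2=1$ and $\|J\|^{2s}\le C$. So (17) also holds for the inverse product. By Markov's inequality there is $c_1>0$ such that

$$\mathsf P\big(\|(T_r\cdots T_1)^{\pm1}v\|\le4e^{c_1r/\Gamma}\big)\le Ce^{-cr/\Gamma^2}. \tag{18}$$

## 3. The study of exciton states by means of sublattice walks

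### 3.1. The criterion of localization over the whole spectrum

Fix a window of scale $\Gamma$. To pass from a fixed energy to eigenvalues we exclude double resonances, as is usual [11,12]. The version below needs only (18).

Take two sites $i,j$, and put $r=\lfloor|i-j|/2\rfloor\ge1$ and $R=e^{c_1r/\Gamma}$. Let $A=T_{i-1}\cdots T_{i-r}$ and $B=T_{i+r-1}\cdots T_i$, and use the Hilbert–Schmidt norm for these matrices. An energy of the window is *bad for $i$* if

$$\begin{aligned}
&\|BA\|^2\le R^2(\|A\|^2+\|B\|^2)&&\text{when }1\le i-r,\ i+r\le n,\\
&\|Bv\|\le R\|v\|,\quad v=T_{i-1}\cdots T_1(E,1)^T&&\text{when }i-r<1,\\
&\|A^{-1}v\|\le R\|v\|,\quad v=(T_{n-1}\cdots T_i)^{-1}(0,1)^T&&\text{when }i+r>n.
\end{aligned}\tag{19}$$

Bad energies for $j$ are defined in the same way.

A fixed energy is bad with probability at most $Ce^{-cr/\Gamma^2}$. In the last two cases this is (18). In the first case, apply (18) to $B$ acting on the larger column of $A$, and to $A^{-1}$ acting on the larger column of $B^{-1}$. Then use $\|M\|=\|M^{-1}\|$ for unimodular $2\times2$ matrices $M$.

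The bad sets of $i$ and $j$ depend on disjoint groups of hoppings. Each is given by a polynomial inequality of degree at most $Cr$, so it consists of at most $Cr$ closed intervals. If the sets meet, a left endpoint of one lies in the other. By independence they meet with probability at most $Cre^{-cr/\Gamma^2}$.

Call the pair $i,j$ *resonant* if the bad sets meet or one of $t_{i\pm r},t_{j\pm r}$ exceeds $\sqrt R$. The same probability bound holds for this event.

Let $\psi$ be an eigenvector whose energy lies in the window and is not bad for $i$. Then

$$R^2\|X_i\|^2\le\|X_{i-r}\|^2+\|X_{i+r}\|^2, \tag{20}$$

with terms outside the chain omitted. In the boundary cases this holds because $X_i$ is proportional to $v$. In the first case, insert $1=ee^T+e_\perp e_\perp^T$ between $B$ and $A$, where $e=X_i/\|X_i\|$. Since $\|A^Te_\perp\|=\|A^{-1}e\|$, we get

$$\|BA\|\,\|X_i\|\le\|A\|\,\|X_{i+r}\|+\|B\|\,\|X_{i-r}\|,$$

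and (20) follows.

Define the *centre* of $\psi$ as the first site where $|\psi_i|$ is maximal. For a non-resonant pair, (20) gives $\|X\|^2\le4R^{-1}\max\psi^2$ at one of the two sites. If $R>4$, that site is not the centre.

Let $\rho_i$ be the distance from $i$ to its farthest resonant partner, or $C\Gamma^2$ if this is larger. For every eigenvector of the window centred at $i$ we obtain

$$\|X_j\|\le Ce^{-c|j-i|/\Gamma}|\psi_i|\quad(|j-i|>\rho_i),\qquad \mathsf P(\rho_i>k\Gamma^2)\le C\Gamma^4e^{-ck}. \tag{21}$$

All these eigenvectors have $N^*\le\bar N_i:=C+\mathcal N([i-\rho_i,i+\rho_i]\cap[1,n])$. In the outer window we replace $\mathcal N$ by the number of sites. An interval of radius $k\Gamma^2$ splits into $k$ parts to which (15) applies. Rule (9) then gives

$$\langle e^{c\bar N_i}\rangle\le C\Gamma^2. \tag{22}$$

There are at most $\bar N_i$ such eigenvectors. Indeed each of them, normalized, has $\psi_i^2\ge1/\bar N_i$, while $\sum_\psi\psi_i^2=1$. So for small $\kappa$ the mean sum of $e^{4\kappa N^*}$ over the window is at most $Cn\Gamma^2$. By Hölder's inequality and (13), the mean sum of $e^{\kappa N^*}$ is at most

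$$(Cn\Gamma^2)^{1/4}(Cn/\Gamma^2)^{3/4}=Cn/\Gamma .$$

Now sum over the windows of scales $\Gamma,2\Gamma,4\Gamma,\dots$ For the whole spectrum add the outer window, the negative energies and the zero-state, which is covered by (11).

**Theorem 1.** *There is $\kappa>0$ such that for all $n$ and all $\Gamma\ge\Gamma_0$*

$$\Big\langle\frac1n\sum_{\text{all }\psi}e^{\kappa N^*(\psi)}\Big\rangle\le C,\qquad \Big\langle\frac1n\sum_{0<E\le e^{-\Gamma}}e^{\kappa N^*(\psi)}\Big\rangle\le\frac C\Gamma . \tag{23}$$

### 3.2. The representation of low states by minors

Let $\Gamma$ be large and put

$$a=\tfrac1{100},\qquad \ell=2\lceil\Gamma^{2-a}\rceil,\qquad m=\lceil\Gamma^{2a}\rceil,\qquad L=m\ell,\qquad g=\Gamma^{3/4}. \tag{24}$$

A *box* is a chain of $L$ sites, divided into $m$ *cells* of $\ell$ sites. The hopping $t_i$ belongs to the cell of the site $i$, with an auxiliary $t_L$ added. Let $E_1<E_2<\dots$ be the positive levels of the box. By (8), outside a negligible event,

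$$|h_i-h_j|\le\Gamma^{a/4}\sqrt{\max(|i-j|,\Gamma)}\qquad(i,j\le L+1). \tag{25}$$

In particular $h$ then oscillates by at most $\Gamma/2$ in each cell.

**Minors.** By (7), $K$ has singular values $1/E_k$. If $u_k,v_k$ are its singular vectors, the $k$-th eigenvector is $(u_k+v_k)/\sqrt2$, up to the signs of its components. As in the theory of oscillation matrices [20], consider the matrix $\wedge^kK$ of minors of order $k$.

Each row of the matrix $\mathbf 1_{i<j}$ consists of zeros followed by ones. Hence its minor equals 1 if the chosen rows and columns alternate,

$$i_1<j_1<i_2<\dots<i_k<j_k,$$

and equals 0 otherwise. Call such a set a *configuration*, with value $\sum_s(h_{i_s}-h_{j_s})$. The corresponding entry of $\wedge^kK$ is the exponential of half this value.

Let $M_k$ be the largest value, with $M_0=0$. The operator norm satisfies

$$e^{M_k}\le\|\wedge^kK\|^2=\prod_{j\le k}E_j^{-2}\le L^{2k}e^{M_k},$$

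so

$$|M_k-M_{k-1}+2\ln E_k|\le2k\ln L . \tag{26}$$

For $k\le m$ the right side is $o(g)$.

Assume (25), and let $k\le m$ and $E_k\le2\varepsilon$. Then $M_k-M_{k-1}\ge3\Gamma/2$. If a configuration has two points in one cell, we may remove two consecutive points of that cell. This shows that its value is at most $M_{k-1}+\Gamma/2\le M_k-\Gamma$. The best configuration therefore occupies $2k$ different cells, and $2k\le m$. Consequently (25) implies $\nu(2\varepsilon)\le m/2$.

**Patterns.** A *$k$-pattern* is a sequence of cells $\alpha_1<\beta_1<\dots<\alpha_k<\beta_k$. Its value is

$$\sum_s\Big(\max_{\text{odd }i\in\alpha_s}h_i-\min_{\text{even }j\in\beta_s}h_j\Big).$$

Let $V_k$ be the largest value, with $V_0=0$. We have just seen that, under (25), $V_k=M_k$ whenever $E_k\le2\varepsilon$. Call the box *generic* if (25) holds and, for all $1\le k\le m/2$,

$$\text{the best }k\text{-pattern beats every other by more than }g,\qquad|V_k-V_{k-1}-2\Gamma|>g. \tag{27}$$

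We bound the probability of failure by the isolation argument of [21]. A pattern gives each cell a status: *opening* (some $\alpha_s$), *closing* (some $\beta_s$), *full* (between $\alpha_s$ and $\beta_s$), or *empty*. Let $h_-$ and $h_+$ be the values of $h$ at the first site of the cell and of the next cell. The value of a pattern is a sum of one contribution from each cell, equal for the four statuses to

$$\max_{\rm odd}h-h_+,\qquad h_--\min_{\rm even}h,\qquad h_--h_+,\qquad0. \tag{28}$$

These quadruples are independent for different cells.

At the first cell where two patterns differ, their statuses are either opening and empty, or closing and full. In both cases the two contributions differ by the maximum of a sublattice walk of $\ell/2-1$ steps, read from the right, plus an independent term.

If the first condition in (27) fails, compare a best and a second-best $k$-pattern. If the second fails, compare best patterns of sizes $k$ and $k-1$. In either case look at the first cell where the two differ. Each of them is best among the patterns of its size that have its status in this cell.

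For a fixed size, cell and status, that best value equals the contribution (28) plus a quantity independent of the cell. Fact (c) and a union bound over sizes, cells and statuses give

$$\mathsf P(\text{the box is not generic})\le Cm^2g/\sqrt\ell\le C\Gamma^{-1/5}. \tag{29}$$

**Levels of a generic box.** If $E_k\le2\varepsilon$, then (26) and (27) give $V_j-V_{j-1}>2\Gamma+g$ for all $j\le k$, and hence $E_k\le\varepsilon$.

Conversely, let $V_j-V_{j-1}\ge2\Gamma$ for all $j\le k$, and argue by induction on $j$. From $M_{j-1}=V_{j-1}$ and $M_j\ge V_j$ we get $M_j-M_{j-1}>2\Gamma+g$. So $E_j\le\varepsilon$ and $M_j=V_j$.

Thus there is no level in $(\varepsilon,2\varepsilon]$, and

$$E_k\le\varepsilon\iff k\le m/2\ \text{ and }\ V_j-V_{j-1}\ge2\Gamma\ \text{ for all }j\le k. \tag{30}$$

**Eigenvectors of a generic box.** Let $\phi_\alpha$ and $\chi_\alpha$ be the normalized restrictions of $\sqrt w$ to the odd and to the even sites of the cell $\alpha$. Let $E_k\le\varepsilon$. The entries of $\wedge^kK$ that belong to the best pattern form a matrix of rank one. It is proportional to

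$$(\phi_{\alpha_1}\wedge\dots\wedge\phi_{\alpha_k})(\chi_{\beta_1}\wedge\dots\wedge\chi_{\beta_k})^T$$

and has norm at least $e^{M_k/2}$. Every other entry is at most $e^{(M_k-g)/2}$. So the remainder has relative norm at most $L^ke^{-g/2}\le\eta:=e^{-g/3}$.

The ratio of the two largest singular values of $\wedge^kK$ is $E_k/E_{k+1}$, so

$$E_k/E_{k+1}\le2\eta . \tag{31}$$

Moreover $u_1\wedge\dots\wedge u_k$ is within $C\eta$ of $\pm\phi_{\alpha_1}\wedge\dots\wedge\phi_{\alpha_k}$.

Contract this relation with the same relation for $k-1$. Contraction of a $k$-vector with a $(k-1)$-vector is a bilinear map of norm at most 1. On one side we get $\pm u_k$. On the other we get 0 or some $\pm\phi_\alpha$, because the $\phi_\alpha$ are orthonormal, and 0 is impossible. The same argument applies to $v_k$.

Hence the best $k$-pattern arises from the best $(k-1)$-pattern by adding one opening cell $\alpha$ and one closing cell $\beta\ne\alpha$. The profile of the $k$-th eigenvector satisfies

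$$\|\mathbf p-\mathbf p(\phi_\alpha)\oplus\mathbf p(\chi_\beta)\|_1\le C\eta . \tag{32}$$

Here $\mathbf p\oplus\mathbf p'$ is the decreasing rearrangement of all the numbers $p_i/2$ and $p_i'/2$. We used that rearrangement does not increase $\ell^1$ distances.

**Averaging.** Call $(\alpha,\beta)$ *selected* if it is added in this way at some $k$ that satisfies the right side of (30). Selection is determined by the numbers (28). In a generic box it is unchanged when those numbers are altered by less than $g/10$ in two cells.

Let $F$ be a function of the profile with Lipschitz constant 1 in $\ell^1$. Put $\bar F=\langle F(\boldsymbol\pi\oplus\boldsymbol\pi')\rangle$, where $\boldsymbol\pi'$ is an independent copy of $\boldsymbol\pi$. Note that $|F-\bar F|\le2$.

Fix $\alpha\ne\beta$. Apply the coupling of section 2.2 independently to the odd walk of $\alpha$ and the even walk of $\beta$, and keep all other hoppings. This produces $\boldsymbol\pi,\boldsymbol\pi'$ and a second box independent of them.

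Outside an event of probability $C\Gamma^{-1/5}$, the first box is generic, both boxes satisfy (25), and both couplings succeed. The two versions of either cell then coincide after a block of at most $\Gamma$ hoppings is removed from each. By (25) their numbers (28) differ by at most $C\Gamma^{1/2+a/4}<g/10$. So the two boxes have the same selected pairs. Selection in the second box is independent of $\boldsymbol\pi,\boldsymbol\pi'$, and (12) gives

$$\big|\big\langle F(\mathbf p(\phi_\alpha)\oplus\mathbf p(\chi_\beta))-\bar F;\ (\alpha,\beta)\text{ selected}\big\rangle\big|\le C\Gamma^{-1/5}.$$

Summing over the pairs and using (29) and (32), we get for one box

$$\Big|\Big\langle\sum_{0<E_k\le\varepsilon}(F-\bar F)\Big\rangle\Big|\le Cm^2\Gamma^{-1/5}\le C. \tag{33}$$

### 3.3. The band centre of a long chain

Let $n\ge\Gamma^3$. Cut every $L$-th bond, starting from an independent uniformly distributed position. This leaves independent boxes and at most two shorter end pieces. We shall match the states of the chain in $(0,\varepsilon]$ with those of the boxes.

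Put $\Gamma'=\Gamma^{1+a/8}$ and $D=\Gamma^{2+a/2}$. Cover $[e^{-\Gamma'},\varepsilon]$ by the windows of scales $\Gamma,2\Gamma,\dots$ not exceeding $\Gamma'$. Discard three groups of states of the chain.

1. States with $E<e^{-\Gamma'}$. By (13) their mean number is at most $Cn\Gamma^{-2-a/4}$.
2. States whose centre $i$ has $\rho_i>D$ in their window. Their mean number is at most the sum of $\langle\bar N_i;\rho_i>D\rangle$ over sites and windows. Since $D/\Gamma'^2=\Gamma^{a/4}$, (21) and (22) bound it by $Cn\Gamma^{-3}$.
3. States centred within $D+1$ of a cut. Averaging over the position of the cuts bounds their mean number by $C(D/L)\,n/\Gamma^2$.

Take a remaining normalized state $\psi$. Let $\psi'$ be its restriction to the piece containing its centre, and let $H'$ be the matrix of that piece. The vector $(H'-E)\psi'$ is supported at the end sites $j$ next to the cuts, and is bounded there by $2\|X_j\|$. Since $D/\Gamma'\gg\Gamma'$, (21) gives

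$$\|\psi-\psi'\|+\|(H'-E)\psi'\|\le\varepsilon E. \tag{34}$$

So $\psi$ has at least half of its weight in the spectral subspace of $H'$ for $(0,2\varepsilon]$. By Bessel's inequality, the number of remaining states in a piece is at most twice the dimension of this subspace.

We now also discard the remaining states in the end pieces and in non-generic boxes. By (13), (29) and the bound $\nu(2\varepsilon)\le m/2$, their mean number is at most $CL/\Gamma^2+Cn/L$.

For a state still left, (34) gives a level of its box within $2\varepsilon E$ of $E$. The box is generic, so this level lies in $(0,\varepsilon]$. By (31) all other levels are at distance at least $E/3$ from $E$. Hence $\psi$ is within $C\varepsilon$ of the corresponding eigenvector of the box. Different states get different partners, because they are orthogonal.

The cuts change the number of levels in $(0,\varepsilon]$ by at most $2(n/L+1)$. Therefore, for the chain and for the boxes alike,

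$$\langle\text{number of unmatched states in }(0,\varepsilon]\rangle\le Cn\Gamma^{-2-a/4}. \tag{35}$$

Sum (33) over the boxes, use (35), and divide by the lower bound (13). This gives $|\langle F\rangle_\varepsilon-\bar F|\le C\Gamma^{-a/4}$.

For the moments take $F=\min(N^*,B)^k$ with $B=\ln^2\Gamma$. Its Lipschitz constant is at most $kB^{k+1}$. By (23) and (13), $\langle e^{\kappa N^*}\rangle_\varepsilon\le C\Gamma$. Together with (11), this shows that the truncation error decreases faster than any power of $\Gamma$. Finally, the largest entry of $\boldsymbol\pi\oplus\boldsymbol\pi'$ is $1/[2\min(N_0,N_0')]$. We have proved the main result.

**Theorem 2.** *Let $\varepsilon$ be small, $n\ge|\ln\varepsilon|^3$, and let $F$ have Lipschitz constant 1 in $\ell^1$. Then*

$$\big|\langle F\rangle_\varepsilon-\langle F(\boldsymbol\pi\oplus\boldsymbol\pi')\rangle\big|\le C|\ln\varepsilon|^{-1/400}. \tag{36}$$

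*For every $k\ge1$, with $N_0,N_0'$ independent copies of (10),*

$$\big|\langle (N^*)^k\rangle_\varepsilon-\langle[2\min(N_0,N_0')]^k\rangle\big|\le C_k|\ln\varepsilon|^{-1/500}. \tag{37}$$

The bounds are uniform in $n$, so the limit $n\to\infty$ may be taken first. The exponents have not been optimized.

The same matching shows that Theorem 1 gives the correct order of the largest $N^*$. Take $\Gamma=n^{1/3}$, $B=c\ln\Gamma$ and

$$G(\mathbf p)=\min\{1,(2-2Bp_1)_+\}.$$

This function has Lipschitz constant $2B$. For small $c$, (11) gives $\bar G\ge\mathsf P(N_0\ge B)^2\ge\Gamma^{-1/1000}$.

By (33) and (13), the sum of $G$ over the states of one box in $(0,\varepsilon]$ has mean at least $c\Gamma^{a-1/1000}$. Its variance is at most $Cm^2$. The number of boxes is of order $\Gamma^{1-a}$. By Chebyshev's inequality, with probability tending to 1 at least $c\Gamma^{1-1/1000}$ box states have $p_1<1/B$.

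By (35), only $O(\Gamma^{1-1/400})$ box states are unmatched on average. So with probability tending to 1 one of the states just found has a partner in the chain, and that partner has $N^*\ge B/2$. The upper bound follows from (23) and Markov's inequality.

**Theorem 3.** *With probability tending to 1 as $n\to\infty$,*

$$c\ln n\le\max_{\text{all }\psi}N^*(\psi)\le C\ln n . \tag{38}$$

### 3.4. The exact calculation for the binary chain

Put $p=\theta(1-\theta)$ and $q=1/\xi$. A step of the walk equals $\pm\ln\xi$ with probability $p$ each, and is 0 otherwise.

Let $\zeta$ be the sum of $e^{S_k}$ over a left piece started at 0, without its last point, and let $\omega(s)=\langle e^{-s\zeta}\rangle$. The first step goes up, stays level or goes down. Accordingly $\zeta$ equals $1$, $1+\zeta'$ or $1+q\zeta'+\zeta''$, where primes denote independent copies. Hence

$$e^s=\frac p{\omega(s)}+1-2p+p\,\omega(qs). \tag{39}$$

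Define $\Delta(s)=\prod_{j\ge0}\omega(q^js)^{-1}$. The $j$-th left piece of $\hat S$ contributes a copy of $q^j\zeta$ to $N_0$. So the left side of $N_0$ has Laplace transform $1/\Delta(qs)$.

Let $Y$ be the right side of $N_0$ together with the junction, and let $y(s)=\langle e^{-sY}\rangle$. The first right piece is a step down, a level step, or an excursion below 0. Accordingly $Y$ equals $1+qY'$, $1+Y'$ or $1+q\zeta+Y'$, with probabilities $p$, $1-2p$ and $p$. Thus

$$e^s=p\,\frac{y(qs)}{y(s)}+1-2p+p\,\omega(qs).$$

Comparison with (39) gives $y(s)=\omega(s)y(qs)$, so $y(s)=1/\Delta(s)$. In terms of $\Delta$, equation (39) is linear:

$$\Delta(s)+\Delta(q^2s)=\Big(2+\frac{e^s-1}p\Big)\Delta(qs).$$

By (11), $\Delta$ is analytic near 0, and this equation continues it to an entire function. Its Taylor series is

$$\Delta(s)=\sum_{k\ge0}d_ks^k,\qquad d_0=1,\qquad d_k=\frac1{p(1-q^k)^2}\sum_{j<k}\frac{q^jd_j}{(k-j)!}. \tag{40}$$

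It remains to use the identities $2\min(x,y)=x+y-|x-y|$ and $|x|=\frac2\pi\int_0^\infty(1-\cos ux)\,u^{-2}du$ in (37).

**Theorem 4.** *For the binary chain, the limiting law of $N^*$ in the zero-state is given by*

$$\langle e^{-sN_0}\rangle=\frac1{\Delta(s)\,\Delta(s/\xi)},\qquad\operatorname{Re}s\ge0. \tag{41}$$

*For the states of the Dyson peak, uniformly in $n\ge|\ln\varepsilon|^3$,*

$$\lim_{\varepsilon\to0}\langle N^*\rangle_\varepsilon=\frac{2\xi(\xi+1)}{(\xi-1)^2\theta(1-\theta)}-\frac2\pi\int_0^\infty\Big(1-\frac1{|\Delta(iu)\,\Delta(iu/\xi)|^2}\Big)\frac{du}{u^2}. \tag{42}$$

The term of first order in (41) gives $\langle N_0\rangle=(1+q)/[p(1-q)^2]$, which is Kozlov's formula (3). As $\xi\to\infty$, the law of $N_0$ becomes geometric with mean $1/p$, while (42) tends to $2/[p(2-p)]$. For $\theta=1/2$ these values are $4$ and $32/7$.

In conclusion, the localization found in [1] for the zero-state extends to the whole spectrum, in spite of the diverging localization length [2]. The zero-state is, however, not representative of its neighbours. By (36), for every admissible disorder the criterion $\langle1/N^*\rangle_\varepsilon$ tends to $\frac12\langle\max(1/N_0,1/N_0')\rangle$, which is strictly less than its zero-state value $\langle1/N_0\rangle$. The mean inverse participation ratio $\langle\sum_i\psi_i^4\rangle_\varepsilon$ tends to exactly one half of its zero-state value.
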